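\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bl}{\bullet}
\newcommand{\Ko}{\mathring{K}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\title{Douady's Theorem for Higher Analytic Stacks}
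\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stack of holomorphic maps from a compact complex space, or from a proper flat family of such spaces, to an analytic Artin $n$-stack is again an analytic Artin $n$-stack. Nothing is assumed about singularities or algebraicity, or about the stabilizers or separatedness of the target. The proof exhibits each germ of the mapping stack as a retract of a Banach analytic stack, and shows that a minimal chart for it is finite-dimensional. It follows that the perfect complexes on any compact complex space form a locally geometric analytic stack, and have convergent semi-universal deformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An analytic Artin stack is a stack on complex analytic spaces which can be covered smoothly by a complex space. Iterating this condition on diagonals gives the {\bf analytic $n$-stacks},\footnote{See Definition \ref{d:stack}.} studied systematically by Porta and Yu \cite{PY1}. Many moduli problems of complex geometry ask for the maps from a compact complex space $X$ to such a stack $Y$. Principal bundles are maps to $BG$, gerbes are maps to $B^2\C^\times$, and perfect complexes are maps to the stack $\Perf$. The basic question is whether $\Map(X,Y)$ is again an analytic stack.

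In algebraic geometry this question is answered by Artin's criteria, provided that $Y$ has affine stabilizers or is otherwise Tannakian \cite{HR,HLP}. Some such hypothesis is necessary there \cite{SP}. In analytic geometry, the difficulty is the convergence of versal families. The representability theorems of Porta--Yu \cite{PY2} and Savage \cite{Sa} do not address it, since they assume that the underlying underived stack is already geometric.

\medskip
\paragraph{{\bf Versal Families and Perfect Complexes}}
When $Y$ is a Hausdorff complex space, the question was settled by Douady \cite{D1}, and in families by Pourcin \cite{Po}. For objects with automorphisms, convergent versal families have been constructed one moduli problem at a time. Forster and Knorr treated vector bundles \cite{FK}, Donin treated holomorphic fiber bundles \cite{Don}, and Siu and Trautmann treated coherent sheaves \cite{ST}. Openness of versality requires a further argument, such as Flenner's criterion \cite{Fl}.

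Less is known for higher stacks. Behrend and Getzler announced a program to extend Kuranishi's construction to complexes of vector bundles on a compact manifold \cite{Ge}, and its homotopical foundations appear in \cite{BG}. Wei \cite{We} studies deformations of complexes on compact manifolds by Hodge theory. When $X$ and $Y$ are algebraic and $Y$ is Tannakian, Holstein and Porta \cite{HP} give conditions under which the analytic mapping stack is the analytification of the algebraic one; see also Wang \cite{Wa}. To our knowledge the general question has remained open, even when $X$ is a manifold and $n=1$.

\medskip
\paragraph{{\bf Main Results (Overview)}}
The classical statement is the following.
\begin{quote}
{\bf Douady's Theorem:} The holomorphic maps from a compact complex space to a Hausdorff complex space form a complex space.
\end{quote}
For a morphism $\pi\colon X\to S$ and a space $T$ over $S$, put $X_T=X\times_ST$. If $Y$ is a stack over $X$, its {\bf Weil restriction} is the stack $\pi_*Y$ over $S$ given by $T\mapsto\Map_X(X_T,Y)$.

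\begin{theorem}[Douady's Theorem for higher stacks]\label{t:main}
Let $\pi\colon X\to S$ be a proper flat morphism of complex spaces, and let $Y$ be an analytic $n$-stack over $X$. Then $\pi_*Y$ is an analytic $n$-stack. In particular, for every analytic $n$-stack $Y'$ over $S$, the mapping stack $\Map_S(X,Y')=\pi_*(X\times_SY')$ is an analytic $n$-stack.

Moreover, each point of $\pi_*Y$ has a convergent semi-universal deformation, and this family is versal at all nearby points.
\end{theorem}

\begin{corollary}[Moduli of perfect complexes]\label{c:perf}
Let $X\to S$ be proper and flat. The stack of perfect complexes on $X/S$ is an increasing union of open analytic substacks. Every perfect complex $\mathcal E$ on a compact complex space has a convergent semi-universal deformation, versal at all nearby points, whose base has tangent space $\Ext^1(\mathcal E,\mathcal E)$.
\end{corollary}

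\paragraph{{\bf Minimal Charts}}
Our strategy comes from the proof by Rogers and Wolfson of Lie's third theorem for Lie $\infty$-algebras \cite{RW}. They start with a Banach Kan simplicial manifold, lift a good hypercover into it one degree at a time, and obtain a model which is only locally minimal. Finite-dimensionality is then a consequence of local minimality.

They deduce this last step from a Postnikov tower. That tool is not available to us, because our spaces are singular and the automorphism groups jump. We therefore weaken minimality further, and impose it only to first order at a single point. A {\bf chart} for the germ of a stack is a versal family over a Banach analytic germ. It is {\bf minimal} if distinct tangent vectors give inequivalent deformations. A germ of a stack is {\bf Banach} if it and its iterated diagonals have charts. It is {\bf Montel} if every family is pulled back from another one along a map with compact derivative. Precise definitions are in Section \ref{s:min}.

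\begin{theorem}[Minimal charts are finite-dimensional; Section \ref{s:min}]\label{t:min}
Let $F$ be a germ stack which is Banach and Montel. Then $F$ has a minimal chart. Every minimal chart is a germ of a complex space, and every morphism over $F$ between minimal charts is an isomorphism.
\end{theorem}

The last clause is the counterpart of the rigidity of minimal Kan complexes \cite{BGM}.

\medskip
\paragraph{{\bf Main Results Revisited: Constructing the Atlas}}
Let $M=\pi_*Y$, extended to Banach analytic spaces as in Section \ref{s:sections}. Let $f_0$ be a point of $M$, and let $M_{f_0}$ be the germ of $M$ there. The next two theorems verify the hypotheses of Theorem \ref{t:min}.

\begin{theorem}[Section \ref{s:pf-banach}]\label{t:banach}
The germ stack $M_{f_0}$ is Banach.
\end{theorem}

Cocycles with Banach bounds on a fixed cover need not compute $M_{f_0}$, and we do not try to make them do so. We show only that $M_{f_0}$ is a {\it retract} of the stack which they define. This is enough, because a retract of a truncated object is a finite limit.

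\begin{theorem}[Section \ref{s:pf-complete}]\label{t:complete}
There are a Banach analytic space $Z$, a point $z_0\in Z$ and a map $\xi\colon Z\to M$ with $\xi(z_0)\simeq f_0$ which have the following property. Every deformation of $f_0$ over a Banach germ $(W,w_0)$ is equivalent to $\xi\circ j$ for some $j\colon(W,w_0)\to(Z,z_0)$ such that
\begin{enumerate}
\item $j$ is compact, and
\item $\xi$ is complete at $j(w)$ for all $w$ near $w_0$.
\end{enumerate}
In particular, $M_{f_0}$ is Montel.
\end{theorem}

Together with the rigidity of minimal charts, statement (2) gives openness of versality without any obstruction theory.

The analytic tools are classical. Banach analytic spaces, privileged polycylinders, shrinking covers, and the passage from a compact self-map to finite-dimensionality are due to Douady \cite{D1,D2}. Our retract argument was suggested by his use of tautological cuirasses in \cite{D2}. Lemma \ref{l:split} is a splitting lemma of the kind introduced by Cartan and familiar from Oka theory \cite[Ch.\ 5]{Fo}. Simplicial presentations of higher stacks are due to Pridham \cite{Pr}. We do not treat derived or non-archimedean stacks.

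\medskip
\paragraph{{\bf Outline of Paper}}
Section \ref{s:prelim} collects background. Section \ref{s:min} develops minimal charts and proves Theorem \ref{t:min}. Section \ref{s:cartan} proves a nonlinear version of Cartan's Theorem B for simplicial spaces. In Section \ref{s:hyper} we use it to represent all deformations of $f_0$ by cocycles on one finite hypercover. Section \ref{s:proof} proves Theorems \ref{t:banach}, \ref{t:complete} and \ref{t:main}. Section \ref{s:ex} contains Corollary \ref{c:perf} and examples, each of which ends with the symbol $\blacklozenge$. Appendix \ref{a:pres} gives Pridham's construction in the form we need.

\section{Preliminaries}\label{s:prelim}

\subsection{Analytic stacks}
Complex spaces need not be reduced, Hausdorff or second countable. Proper morphisms are separated. A {\em stack} is a hypercomplete sheaf of $\infty$-groupoids on complex spaces, for the topology of open covers. Limits of stacks and of $\infty$-groupoids are homotopy limits.

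For a germ $T=(T,t)$ we write $F(T)$ for the stalk of $F$. Equivalences and epimorphisms are detected on stalks. For $x\in F(\pt)$, let $F_x(T)$ be the fiber of $F(T)\to F(\pt)$ over $x$. Its points are the {\em deformations} of $x$ over $T$.

\begin{definition}\label{d:smooth}
A map $\varphi\colon F\to G$ is {\em smooth at} $x\in F(\pt)$, or {\em versal at} $x$, if
\[
F_x(T)\to G_{\varphi x}(T)\times_{G_{\varphi x}(T')}F_x(T')
\]
is surjective on $\pi_0$ for every closed subgerm $T'\subset T$. It is {\em complete at} $x$ if this holds for $T'=\pt$. It is {\em smooth} if it is smooth at all points.
\end{definition}

For complex spaces this is the usual notion of smoothness, which is an open condition.

\begin{definition}\label{d:stack}
An {\em analytic $0$-stack} is a complex space. For $n>0$, a stack $F$ is an {\em analytic $n$-stack} if
\begin{enumerate}
\item $T_1\times_FT_2$ is an analytic $(n-1)$-stack for all complex spaces $T_1,T_2$ over $F$, and
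\item $F$ has an {\em atlas}, i.e.\ a smooth epimorphism from a complex space.
\end{enumerate}
\end{definition}

Up to indexing, these are the geometric stacks of \cite{PY1}. A map has {\em level $n$} if its base changes to complex spaces are analytic $n$-stacks. We use two standard facts \cite[\S1.3.3]{TVe}. Analytic $n$-stacks are closed under fiber products, and a stack with a map of level $n$ to an analytic $n$-stack is an analytic $n$-stack.

We also use two facts about truncated sheaves of $\infty$-groupoids on a metrizable space \cite[\S7.1.5, \S7.3.4]{L}. The sections of the restriction to a closed subset are the colimit of the sections over its neighborhoods. The sections over a union of two compact sets are the fiber product of the sections over each, taken over the sections on the intersection.

\subsection{Simplicial objects}\label{s:simp}
Let $P$ be a simplicial object in a category with finite limits. Its {\em horn maps} are the maps $\lambda^k_i\colon P_k\to\Lambda^k_iP=\Hom(\Lambda^k_i,P)$ for $k\ge1$. We say that $P$ has {\em height} $\ell$ if they are isomorphisms for $k>\ell$. An object of height $0$ is constant, and a Kan complex of height $\ell$ is $\ell$-truncated.

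Define the {\em path object} $P'$ by
\[
P'_m=\{x\in P_{m+1}: d_{m+1}x\text{ is totally degenerate}\}.
\]
The first and last vertices give a map $P'\to P_0\times P_0$, whose fiber over $(u,v)$ we denote by $P[u,v]$. Each horn map of $P'$ or $P[u,v]$ in degree $m$ is a base change of a horn map of $P$ in degree $m+1$. So these constructions lower a positive height by one. For a Kan complex, $P[u,v]$ is the space of paths from $u$ to $v$ \cite[\S1.2.2]{L}.

\begin{lemma}[Pridham \cite{Pr}]\label{l:pres}
Every analytic $n$-stack $Y$ is the realization of a simplicial complex space $Y_\bl$ of height $n+1$ whose horn maps are smooth and surjective.
\end{lemma}

A proof is given in Appendix \ref{a:pres}.

\subsection{Banach analytic spaces}\label{s:banach}
We use Douady's Banach analytic spaces \cite[\S3]{D1}. A germ $T$ of such a space, or {\em Banach germ}, is the zero locus of a holomorphic germ $g\colon(E,0)\to(E',0)$ between Banach spaces. For a Banach space $V$, let $\cO_T(V)$ be the space of morphisms $T\to V$. It consists of the holomorphic germs $E\to V$, modulo those of the form $\Lambda\cdot g$ with $\Lambda\colon E\to L(E',V)$ holomorphic. A morphism from $T$ to the zero locus of $g_1\colon E_1\to E_1'$ is an element $u\in\cO_T(E_1)$ with $u(0)=0$ and $g_1\circ u=0$. A {\em closed subgerm} $T'\subset T$ is the zero locus of a morphism to some $(V,0)$.

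By definition, $\cO_T(V)$ is additive in $V$, and $\cO_T(V)\to\cO_{T'}(V)$ is surjective. Banach analytic spaces have finite limits, and complex spaces form a full subcategory closed under these limits. A closed Banach subgerm of $(\C^m,0)$ is a germ of a complex space \cite[\S7]{D1}.

\subsection{Polycylinders}\label{s:poly}
A {\em polycylinder} $K\subset\C^m$ is a product of compact convex subsets of $\C$. We write $\Ko$ for its interior. If $\Ko\neq\emptyset$, then $B(K)$ is the Banach algebra of continuous functions on $K$ which are holomorphic on $\Ko$. For an open set $\Omega$, we write $H^\infty(\Omega)$ for the Banach algebra of bounded holomorphic functions.

A {\em cut} of a polycylinder $L$ is a decomposition into $L'=L\cap\{\nu\le a\}$ and $L''=L\cap\{\nu\ge a\}$, where $\nu$ is the real or imaginary part of a coordinate $\zeta_j$. We will often use {\em Cousin induction}. Suppose that a property holds for all sufficiently small polycylinders in $K$, and holds for $L$ whenever it holds for both halves of a cut. Then it holds for $K$, by repeated bisection.

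Given a cut, let $\Omega$ be the product of the $\epsilon$-neighborhoods of the factors of $L$. Put $\Omega'=\Omega\cap\{\nu<a+\epsilon\}$ and $\Omega''=\Omega\cap\{\nu>a-\epsilon\}$. As $\epsilon\to0$, the sets $\Omega'$, $\Omega''$ and $\Omega'\cap\Omega''$ run through neighborhood bases of $L'$, $L''$ and $L'\cap L''$. The sequence
\begin{equation}\label{e:cousin}
0\to H^\infty(\Omega)\to H^\infty(\Omega')\oplus H^\infty(\Omega'')\to H^\infty(\Omega'\cap\Omega'')\to0
\end{equation}
is split exact. That is, there are bounded operators $J',J''$ with $h=J'h-J''h$. To see this, choose a smooth function $\chi$ of $\nu$ equal to $0$ for $\nu\le a-\epsilon/2$ and to $1$ for $\nu\ge a+\epsilon/2$. Let $v$ be the Cauchy transform of $h\,\partial\chi/\partial\bar\zeta_j$ in the variable $\zeta_j$, and put $J'h=\chi h-v$ and $J''h=(\chi-1)h-v$.

Now let $X\to S$ be flat. After shrinking $S$, each point of $X$ has a neighborhood which is a closed subspace of $U\times S$, with $U\subset\C^m$ open. By flatness and the syzygy theorem, we may assume that its structure sheaf has a finite free resolution $\cL_\bl$ with $\cL_0=\cO_{U\times S}$. We call these data a {\em patch}. By flatness, $\cL_\bl$ restricts to a resolution $\cL_\bl(s)$ of $\cO_{X_s}$ for every $s\in S$.

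We write $I$ for the ideal generated by the entries of $\cL_1\to\cL_0$, in any ring where this makes sense. For $K\subset U$ we put
\[
X(K)=X\cap(K\times S),\qquad K_s=X(K)\cap X_s.
\]
A polycylinder $K\subset U$ with nonempty interior is {\em privileged at $s$} if the complex of Banach spaces $B(K,\cL_\bl(s))$ is exact in positive degrees and its differentials have closed complemented images.

\begin{theorem}[Douady {\cite[\S7]{D1}}]\label{t:priv}
For each $s$, every point of $U$ has a neighborhood basis of polycylinders which are privileged at $s$.
\end{theorem}

For a Banach germ $(T,t)$ over $(S,s)$, we identify $X_s$ with the fiber of $X_T$ over $t$. We set
\[
R_T(K)=\varinjlim_{\Omega\supset K}\cO_T(H^\infty(\Omega)).
\]

\begin{lemma}\label{l:functions}
Let $K$ be a polycylinder in a patch.
\begin{enumerate}
\item For every Banach germ $T$ over $(S,s)$, we have $\Gamma(K_s,\cO_{X_T})=R_T(K)/I$. If $T'\subset T$ is a closed subgerm and $h\in\Gamma(K_s,\cO_{X_T})$, then every representative in $R_{T'}(K)$ of $h|_{X_{T'}}$ extends to a representative of $h$.
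\item If $K$ is privileged at $s$, there is a closed subspace $Q\subset B(K)$ such that
\[
\cO_T(B(K))=\cO_T(Q)\oplus I
\]
for all Banach germs $T$ over points near $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO$ be the restriction of $\cO_{U\times T}$ to $U\times\{t\}$. Its stalk at $\zeta$ is $R_T(\{\zeta\})$. Since \eqref{e:cousin} is split, each cut gives an exact sequence
\[
0\to R_T(L)\to R_T(L')\oplus R_T(L'')\to R_T(L'\cap L'')\to0.
\]
Cousin induction shows that $R_T(L)\to\Gamma(L,\cO)$ is injective for all $L$, and then that it is surjective. Next we show that $H^q(L,\cO)=0$ for all $L$, by induction on $q\ge1$. The Mayer--Vietoris sequence shows that a class which vanishes on both halves of a cut is zero. Every class vanishes on small polycylinders, so Cousin induction applies again.

For (2), let $Q$ be a complement to the image of $B(K,\cL_1(s))$ in $B(K)$. Consider the complex of trivial Banach bundles over $S$
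\[
\cdots\to B(K,\cL_2)\to B(K,\cL_1)\oplus Q\to B(K)\to0.
\]
At $s$ it has a contraction $k$. The null-homotopic chain map $\partial k+k\partial$ is the identity at $s$, so it is invertible near $s$. Hence the complex is contractible near $s$, and remains so after any base change. This proves (2), and also shows that $\cO_T(B(K,\cL_\bl))$ is exact in positive degrees.

By Theorem \ref{t:priv}, each stalk of $\cO$ is a colimit of rings $\cO_T(B(K'))$ with $K'$ privileged. So $\cL_\bl\otimes\cO$ is a finite resolution of $\cO_{X_T}|_{X_s}$ by sheaves which are acyclic on polycylinders. This gives the first claim of (1). For the second, choose any representative of $h$. On $T'$ it differs from the given one by an element of $I$, and this element extends to $T$.
\end{proof}

\begin{corollary}\label{c:vanish}
Let $T$ be a Banach analytic space over $S$, let $t\in T$ lie over $s$, and let $K$ be privileged at $s$. Let $h$ be a function near $K_s$ in $X_T$. After shrinking $T$ around $t$, there is a closed subspace $T_h\subset T$ such that
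\begin{enumerate}
\item $h$ vanishes on $X(\Ko)\times_ST_h$, and
\item a map to $T$ from a germ $T_1$ over $(S,s_1)$ factors through $T_h$ if the pullback of $h$ vanishes near $K_{s_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Represent $h$ by a morphism $T\to H^\infty(\Omega)$, and let $T_h$ be the zero locus of its $Q$-component. Both claims follow from Lemma \ref{l:functions}.
\end{proof}

\section{Minimal charts for Banach germ stacks}\label{s:min}

Fix a germ $(S,s)$ of a complex space. In this section, Banach germs and their morphisms are taken over $(S,s)$.

\subsection{Banach germ stacks}
A {\em germ stack} is a presheaf $F$ of $\infty$-groupoids on Banach germs such that $F(\pt)$ is contractible. A map $F\to G$ is {\em versal} if
\[
F(T)\to G(T)\times_{G(T')}F(T')
\]
is surjective on $\pi_0$ for all closed subgerms $T'\subset T$. Versal maps are stable under composition and base change. Taking $T'=\pt$ shows that every map from a Banach germ to $G$ lifts to $F$. If $V$ is a Banach space, a projection $W\times(V,0)\to W$ is versal.

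\begin{definition}
A {\em chart} for $F$ is a versal map $W\to F$ from a Banach germ. We say that $F$ is {\em Banach of level $0$} if it is representable. It is {\em Banach of level $k>0$} if it has a chart $W$ such that $W\times_FW$ is Banach of level $k-1$. It is {\em Banach} if it is Banach of some level.
\end{definition}

By induction, a germ stack of level $k$ also has level $k+1$, and its values are $k$-truncated.

\begin{lemma}\label{l:closure}\mbox{}
\begin{enumerate}
\item Banach germ stacks of level $k$ are closed under finite limits.
\item A retract of a Banach germ stack is Banach.
\item If $A$ is a simplicial Banach germ of finite height with versal horn maps, then $|A|\colon T\mapsto|A_\bl(T)|$ is Banach.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $k$, the case $k=0$ being clear. Let $F$ have level $k$, with a chart $W$ as in the definition. Maps from Banach germs $T_1,T_2$ to $F$ lift to $W$. Hence $T_1\times_FT_2=T_1\times_W(W\times_FW)\times_WT_2$ has level $k-1$.

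Now let $G=F_1\times_{F_0}F_2$, where $F_i$ has level $k$ and chart $W_i$. Then $W_1\times_{F_0}W_2$ has level $k-1$ and is versal over $G$. So a chart $W$ for it is a chart for $G$. Finally,
\[
W\times_GW=(W\times_{F_1}W)\times_{W\times_{F_0}W}(W\times_{F_2}W)
\]
has level $k-1$.

(2) Let $F$ be a retract of $G$, and let $G$ have level $k$. Let $\mathrm{Idem}$ be the nerve of the monoid $\{1,e\}$ with $e^2=e$. The retraction gives a diagram with value $G$, indexed by $\mathrm{Idem}$, whose limit is $F$ \cite[\S4.4.5]{L}. Let $G_m$ be the limit over the $m$-skeleton. Since $\mathrm{Idem}$ has one nondegenerate simplex in each dimension, $G_m\to G_{m-1}$ is a base change of $G\to G^{\partial\Delta^m}$. By (1), every $G_m$ is Banach. Since $G$ is $k$-truncated, $G\to G^{\partial\Delta^m}$ is an equivalence for $m\ge k+2$. Hence $F\simeq G_{k+1}$.

(3) The hypothesis implies that $A_\bl(T)\to A_\bl(T')$ is a Kan fibration of Kan complexes. So $A_0\to|A|$ is a chart. Moreover $A_0\times_{|A|}A_0\simeq|A'|$, where $A'$ is the path object. We conclude by induction on the height.
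\end{proof}

\subsection{Slices}
Let $q\colon W\to F$ be a chart for a Banach germ stack. Embed $W$ as a closed subgerm of a Banach space $E$.

\begin{lemma}\label{l:gauge}
There are a Banach space $A$ and a map $\Theta\colon W\times(A,0)\to W\times_FW$, commuting with the first projections, such that $\Theta$ is surjective on $\pi_0$ over every Banach germ and $\Theta|_{W\times0}$ is equivalent to the diagonal.
\end{lemma}

\begin{proof}
Choose a chart $R\to W\times_FW$, and embed $R$ in a Banach space $A$. The first projection $R\to W$ is versal, and its graph embeds $R$ as a closed subgerm of $W\times A$. By versality there is a retraction $W\times A\to R$ over $W$. Composing it with $R\to W\times_FW$ gives a map which is surjective on $\pi_0$. So the diagonal lifts to a section of $W\times A\to W$. Translate by this section.
\end{proof}

Let $\mu\colon W\times A\to W$ be the second component of $\Theta$. Extend it to a holomorphic germ $\mu\colon E\times A\to E$. After adding $e-\mu(e,0)$, which vanishes on $W$, we may assume that $\mu(e,0)=e$. Put
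\[
a=\frac{\partial\mu}{\partial\alpha}(0,0)\colon A\to E.
\]

\begin{lemma}\label{l:slice}
Let $p\colon E\to V$ be a bounded linear map such that $pa$ has a bounded right inverse. Then $W\cap\ker p\to F$ is a chart.
\end{lemma}

\begin{proof}
Let $\sigma$ be the right inverse. Consider a map $T\to F$ with a lift $T'\to W\cap\ker p$ over a closed subgerm. Extend the lift to $u\colon T\to W$. By the implicit function theorem, the equation $p\,\mu(u,\sigma\beta)=0$ has a unique solution $\beta\colon T\to(V,0)$. Uniqueness over $T'$ gives $\beta|_{T'}=0$. So $\mu(u,\sigma\beta)$ takes values in $W\cap\ker p$ and agrees with $u$ on $T'$. The point $\Theta(u,\sigma\beta)$ is an equivalence between their images in $F$, and it is trivial over $T'$. This solves the lifting problem.
\end{proof}

\subsection{Minimal charts}
A morphism of Banach germs is {\em compact} if it is induced by a holomorphic germ between ambient Banach spaces whose derivative at the origin is compact. Since morphisms extend to ambient spaces, this does not depend on the embeddings, and any composite with a compact morphism is compact. A {\em tangent vector} to $W$ is a morphism from the double point $\operatorname{Spec}\C[\varepsilon]$ to $W$, lying over any tangent vector to $S$. The tangent vectors form a closed subspace $\mathsf T\subset E$.

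\begin{definition}
A germ stack $F$ is {\em Montel} if every map from a Banach germ $T$ to $F$ factors through a compact morphism $T\to T_1$. A chart $W\to F$ is {\em minimal} if any two tangent vectors which have the same image in $S$, and equivalent images in $F$, are equal.
\end{definition}

By Lemma \ref{l:gauge}, we have $a(A)\subset\mathsf T$, and two tangent vectors become equivalent exactly when they differ by an element of $a(A)$. So the chart is minimal if and only if $a=0$. A finite-dimensional minimal chart is a semi-universal deformation in the usual sense.

\begin{proof}[Proof of Theorem \ref{t:min}]
Let $q\colon W\to F$ be any chart, with $E$, $A$, $\mu$ and $a$ as above. Factor $q$ through a compact morphism $W\to T_1$, and lift $T_1\to F$ to $W$. This gives a compact morphism $\psi\colon W\to W$ with $q\psi\simeq q$. By Lemma \ref{l:gauge}, $\psi=\mu(\id,\alpha)$ for some $\alpha\colon W\to(A,0)$. Extend $\psi$ and $\alpha$ to $E$ so that $\kappa=d\psi(0)$ is compact, and put $r=d\alpha(0)$. The germ $H(e)=\mu(e,\alpha(e))-\psi(e)$ satisfies
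\begin{equation}\label{e:riesz}
H|_W=0,\qquad dH(0)=1+ar-\kappa.
\end{equation}

{\bf Step 1: If $a$ has finite rank, then $W$ is finite-dimensional.}
In this case $dH(0)$ is Fredholm. Compose $H$ with a projection onto the image of $dH(0)$. The result is a split submersion, whose zero locus is a finite-dimensional manifold containing $W$. By Section \ref{s:banach}, $W$ is a germ of a complex space. This applies in particular to minimal charts.

{\bf Step 2: There is a finite-dimensional chart.}
By \eqref{e:riesz}, we have $-ar=1-\kappa$ on $\mathsf T$. Riesz theory gives a decomposition $\mathsf T=N\oplus V$ into closed $ar$-invariant subspaces, with $N$ finite-dimensional and $ar$ invertible on $V$. Since $ar$ maps all of $E$ into $\mathsf T$, we can define $p=\pr_V\circ ar\colon E\to V$. The operator $(pa)\circ r|_V=(ar|_V)^2$ is invertible. By Lemma \ref{l:slice}, $W\cap\ker p$ is a chart. Its tangent space is $\mathsf T\cap\ker p=N$. So the operator $a$ of this new chart has finite rank, and Step 1 applies to it.

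{\bf Step 3: There is a minimal chart.}
Let $W$ be finite-dimensional, and let $p\colon E\to a(A)$ be a projection. Then $W\cap\ker p$ is a chart by Lemma \ref{l:slice}. Equivalent tangent vectors to it differ by an element of $a(A)\cap\ker p=0$.

{\bf Step 4: Rigidity.}
An endomorphism over $F$ of a minimal chart $W$ fixes every tangent vector. It therefore induces a surjective endomorphism of the Noetherian ring $\cO_W$, and so it is an automorphism. Any two charts map to each other over $F$. Hence every morphism between minimal charts is an isomorphism.
\end{proof}

\section{A nonlinear Theorem B}\label{s:cartan}

In this section $X\to S$ is flat and $X$ is metrizable. We fix a patch, a polycylinder $K$ in it, any point $s\in S$, and a Banach germ $(T,t)$ over $(S,s)$.

\subsection{A splitting lemma}

\begin{lemma}\label{l:split}
Let $L=L'\cup L''$ be a cut. Let $\gamma$ be a $\C^N$-valued function near $(L'\cap L'')_s\times\{0\}$ in $X_T\times\C^N$, whose restriction to $X_s\times\C^N$ is the coordinate $w$ of $\C^N$. Then there are $\C^N$-valued functions $w'$ and $w''$ near $L'_s$ and $L''_s$ in $X_T$, vanishing on $X_s$, such that $w'=\gamma(w'')$ near $(L'\cap L'')_s$.
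\end{lemma}

\begin{proof}
Apply Lemma \ref{l:functions}(1) to $\{t\}\times\C^N\subset T\times\C^N$. It shows that $\gamma-w$ is represented by a morphism $T\times\C^N\to H^\infty(\Omega'\cap\Omega'')^N$ which vanishes on $\{t\}\times\C^N$. Embed $T$ in a Banach space $E$, and extend this morphism to a holomorphic germ $C(e,w)=\sum_\beta C_\beta(e)w^\beta$. Then $C_\beta(0)=0$ for all $\beta$.

The same series defines a holomorphic germ $C(e,v)$ for $v\in H^\infty(\Omega'\cap\Omega'')^N$, and $C(0,v)=0$. By the implicit function theorem, the equation
\[
h=C(e,J''h)
\]
has a holomorphic solution $h(e)$ with $h(0)=0$. Put $w'=J'h$ and $w''=J''h$. Then $w'-w''=C(e,w'')$, as required.
\end{proof}

\subsection{Tame simplices}
Let $P$ be a simplicial Banach analytic space of finite height over a neighborhood of $K_s$ in $X_T$. For $C\subset K_s$, let $P_\bl(C,T)$ be the simplicial set of germs along $C$ of sections of $P$ over $X_T$. Define $P_\bl(C,\pt)$ in the same way using sections over $X_s$.

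\begin{definition}
A simplex $y\in P_k(K_s,\pt)$ is {\em tame} if the following holds for every $\theta\colon[j]\to[k]$ and every horn map $\lambda$ of $P_j$. There is a morphism $c$ from a neighborhood of $\theta^*y(K_s)$ in $P_j$ to some $\C^N$ such that $(\lambda,c)$ is a local isomorphism.
\end{definition}

Above the height we can take $N=0$, so there are only finitely many conditions. If $y$ is tame and $L\subset K$ is a polycylinder, then
\begin{equation}\label{e:kan}
\Delta^k\times_{P_\bl(L_s,\pt)}P_\bl(L_s,T)\to\Delta^k
\end{equation}
is a Kan fibration, where the fiber product is the strict one. Indeed, a filler of a horn over $\theta^*y$ is the same thing as an extension of $c\circ\theta^*y$ from $X_s$ to $X_T$. Such extensions exist by Lemma \ref{l:functions}(1).

\begin{proposition}\label{p:cartan}
Let $y$ be a tame vertex. Let $D_\bl$ be the simplicial sheaf on $K_s$ which is the strict fiber of $P_\bl(-,T)\to P_\bl(-,\pt)$ over $y$. Let $\widehat D$ be the associated hypercomplete sheaf of $\infty$-groupoids. Then
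\[
\iota_L\colon D_\bl(L_s)\to\widehat D(L_s)
\]
is an equivalence for every polycylinder $L\subset K$.
\end{proposition}

\begin{proof}
By \eqref{e:kan}, each $D_\bl(L_s)$ is a Kan complex. In particular the stalks are Kan, and $\widehat D$ is truncated. We use induction on the height of $P$. In height $0$, $D_\bl$ is a sheaf of sets and there is nothing to prove.

Let $u,v\in D_0(L_s)$. Then $P[u,v]$ is a simplicial Banach analytic space of smaller height over a neighborhood of $L_s$, and its vertex $s_0y$ is tame. The corresponding simplicial sheaf is $D[u,v]$. Since the stalks of $D_\bl$ are Kan, it presents the sheaf of paths from $u$ to $v$ in $\widehat D$. By induction, $\iota_L$ is therefore an equivalence on path spaces, for every $L$.

It remains to show that each $x\in\widehat D(L_s)$ lies in the essential image of $\iota_L$. This holds for the restrictions of $x$ to small polycylinders. By Cousin induction, we may assume that it holds on both halves of a cut $L=L'\cup L''$. By the previous paragraph, $x$ is then represented by a triple
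\[
u'\in D_0(L'_s),\qquad u''\in D_0(L''_s),\qquad g\in D_1((L'\cap L'')_s),
\]
where $g$ is an edge from $u'$ to $u''$. We will move $u'$ and $u''$ along edges until they agree.

Let $c_1$ and $c_2$ be the functions given by tameness for $d_1\colon P_1\to P_0$ and $\lambda^2_1\colon P_2\to\Lambda^2_1P$. Replacing $c_1$ by $c_1-c_1s_0d_1$, we may assume that $c_1s_0=0$. Inverting the two local isomorphisms near the degeneracies of $y$ gives two holomorphic operations.
\begin{itemize}
\item For a vertex $u$ and $w\in\C^N$, let $e(u,w)$ be the edge with source $u$ on which $c_1$ equals $w$.
\item For composable edges $g$ and $e$, let $\varphi(g,e)$ be the $2$-simplex with $d_2\varphi=g$, $d_0\varphi=e$ and $c_2(\varphi)=c_2(s_0e)$.
\end{itemize}
If $g$ is degenerate, then $\varphi(g,e)=s_0e$, and so $d_1\varphi(g,e)=e$. Put
\[
\gamma(w)=c_1\bigl(d_1\varphi(g,e(u'',w))\bigr),
\]
so that $d_1\varphi(g,e(u'',w))=e(u',\gamma(w))$. Since $g$ is degenerate on $X_s$, we have $\gamma=w$ on $X_s\times\C^N$.

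Let $w'$ and $w''$ be given by Lemma \ref{l:split}, and put $e'=e(u',w')\in D_1(L'_s)$ and $e''=e(u'',w'')\in D_1(L''_s)$. On the overlap, $\varphi(g,e'')$ is a $2$-simplex of $D_\bl$ with faces $e''$, $e'$ and $g$. So the targets of $e'$ and $e''$ glue to a vertex $u\in D_0(L_s)$. The two edges and the $2$-simplex form a path from $x$ to $\iota_L(u)$ in
\[
\widehat D(L_s)=\widehat D(L'_s)\times_{\widehat D((L'\cap L'')_s)}\widehat D(L''_s).\qedhere
\]
\end{proof}

\subsection{Sections of an analytic stack}\label{s:sections}
Let $Y$ be an analytic $n$-stack over $X$. Fix a presentation $Y_\bl$ as in Lemma \ref{l:pres}, and put $\ell=n+1$. For a Banach analytic space $V$ over $X$, let $\Map_X(-,Y)$ be the hypercomplete sheaf on $V$ associated to $\Hom_X(-,Y_\bl)$. Its stalks are Kan complexes of height $\ell$, so it is $\ell$-truncated. For complex spaces this agrees with the usual meaning. In this way $\pi_*Y$ extends to Banach analytic spaces over $S$.

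For $C\subset X_s$, let $Y(C,T)$ be the $\infty$-groupoid of sections over $C$ of the restriction of $\Map_X(-,Y)$ from $X_T$ to $C$. We write $Y_\bl(C,T)$ for the simplicial set of germs along $C$ of $X$-morphisms $X_T\to Y_\bl$. A simplex of $Y_\bl(K_s,\pt)$ is called tame if it is tame for $P=Y_\bl$ over $X$. It is then also tame for $Y_\bl\times_XX_T$, for every $T$.

\begin{corollary}\label{c:cartan}
Let $y\in Y_k(K_s,\pt)$ be tame. Then the Kan fibration
\[
\Delta^k\times_{Y_\bl(K_s,\pt)}Y_\bl(K_s,T)\to\Delta^k
\]
maps by an equivalence to the homotopy pullback of $Y(K_s,T)\to Y(K_s,\pt)$ along $y$.
\end{corollary}

\begin{proof}
It suffices to compare the fibers over a vertex. Since the horn maps of $Y_\bl$ are smooth, $Y_\bl(-,T)\to Y_\bl(-,\pt)$ is a Kan fibration on stalks. So $\widehat D$ is the homotopy fiber of $Y(-,T)\to Y(-,\pt)$. Apply Proposition \ref{p:cartan} to $P=Y_\bl\times_XX_T$.
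\end{proof}

\section{Good hypercovers}\label{s:hyper}

From now on, $\pi\colon X\to S$ is proper and flat, $Y$ and $Y_\bl$ are as in Section \ref{s:sections}, and $M=\pi_*Y$. Fix a point $f_0$ of $M$ over $s\in S$. We shrink $S$ around $s$ as needed, so in particular $X$ is metrizable. By properness, $M(T)=Y(X_s,T)$ for every Banach germ $T$ over $(S,s)$.

Let $\Sigma$ be a finite semi-simplicial set. Consider a diagram of $\infty$-groupoids $F^\sigma$ indexed by its simplices, with a map $F^\sigma\to F^\tau$ for each inclusion of $\sigma$ as a face of $\tau$. We write $\Tot F^\bl$ for its limit, and $\Tot_kF^\bl$ for the limit over the $k$-skeleton. Then
\begin{equation}\label{e:tot}
\Tot_kF^\bl=\Tot_{k-1}F^\bl\times_{\prod_\tau(F^\tau)^{\partial\Delta^k}}\prod_\tau F^\tau,
\end{equation}
where $\tau$ runs over $\Sigma_k$.

\begin{definition}\label{d:hyper}
A {\em good hypercover} is a finite semi-simplicial set $\Sigma$ of dimension at most $\ell+1$, together with the following data for each simplex $\sigma$: a patch, a polycylinder $K^\sigma$ in it which is privileged at $s$, and an open set $O^\sigma\subset X$ with closure in $X(\Ko^\sigma)$. We require two conditions.
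\begin{enumerate}
\item If $\sigma$ is a proper face of $\tau$, then $X(K^\tau)\subset X(\Ko^\sigma)$.
\item Let $0\le k\le\ell+1$, and let $\partial\Delta^k\to\Sigma$ have faces $\sigma_0,\dots,\sigma_k$. Then $\bigcap_iO^{\sigma_i}$ is the union of the sets $O^\tau$, over all $\tau$ with this boundary. For $k=0$ the intersection is understood to be $X$.
\end{enumerate}
\end{definition}

Let $T$ be a Banach germ over a point $s'\in S$. A {\em cocycle over $T$} is a family of simplices $y^\sigma\in Y_{\dim\sigma}(K^\sigma_{s'},T)$ such that $d_iy^\tau$ is the restriction of $y^{d_i\tau}$. It defines a point of $\Tot Y(K^\bl_{s'},T)$. We say that it {\em represents} $f\in M(T)$ if a path is given from this point to the restriction of $f$.

\begin{lemma}\label{l:hyper}
There are a good hypercover and a cocycle $y$ over the point $s$ which represents $f_0$, such that
\begin{enumerate}
\item each $y^\sigma$ is tame, and
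\item for each $\theta\colon[j]\to[\dim\sigma]$ with $j\le\ell+1$, a neighborhood of $\theta^*y^\sigma(K^\sigma_s)$ in $Y_j$ has a locally closed embedding over $X$ into some $X\times\C^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the data have been constructed in dimensions less than $k$. Fix a boundary $\partial\Delta^k\to\Sigma$, and a point $x$ of the compact set $C=X_s\cap\bigcap_i\overline{O^{\sigma_i}}$. The cocycle and the path give a map $\partial\Delta^k\to Y_\bl(\{x\},\pt)$, and a homotopy from it to the constant map at $f_0$ in $Y(\{x\},\pt)$. The Kan complex $Y_\bl(\{x\},\pt)$ presents $Y(\{x\},\pt)$. So the map and the homotopy both extend over $\Delta^k$, and the extensions are defined near $x$.

By Theorem \ref{t:priv}, there are arbitrarily small privileged polycylinders $K^\tau$ around $x$. We choose one so small that the extensions are defined along $K^\tau_s$, that $K^\tau_s\subset\bigcap_i\Ko^{\sigma_i}_s$, and that (1) and (2) hold. This is possible because the horn maps are smooth and there are finitely many conditions. Choose also a relatively compact open neighborhood $V^\tau$ of $x$ in $X(\Ko^\tau)$.

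Finitely many $V^\tau$ cover $C$. We take the corresponding $\tau$ as the $k$-simplices with the given boundary, and put $O^\tau=V^\tau\cap\bigcap_iO^{\sigma_i}$. By properness, both conditions of Definition \ref{d:hyper} hold in dimension $k$ after shrinking $S$. By \eqref{e:tot}, we have extended the cocycle and the path.
\end{proof}

We fix such a hypercover and cocycle.

\begin{lemma}\label{l:descent}
Let $T$ be a Banach analytic space over $S$. Every $\ell$-truncated sheaf $F$ on $X_T$ satisfies $F(X_T)\simeq\Tot F(O^\bl\times_ST)$.
\end{lemma}

\begin{proof}
It suffices to show that the colimit of the sheaves represented by the $O^\sigma\times_ST$ has $\ell$-connected stalks. The stalk at a point over $x\in X$ is the realization of $\Sigma_x=\{\sigma:x\in O^\sigma\}$. Every map $\partial\Delta^k\to\Sigma_x$ with $k\le\ell+1$ has a filler. So the inclusion of the $\ell$-skeleton of $\Sigma_x$ extends over its cone, and $\Sigma_x$ is $\ell$-connected.
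\end{proof}

\begin{lemma}\label{l:lift}
Let $y'$ be a cocycle of tame simplices over a point $s'\in S$, representing a point $f'_0$ of $M$. Let $f'\in M_{f'_0}(T)$ for a Banach germ $T$. Then $y'$ extends to a cocycle over $T$ which represents $f'$, by a path extending the given one.
\end{lemma}

\begin{proof}
Let $E^\sigma\to\Delta^{\dim\sigma}$ be the Kan fibration attached to $y'^\sigma$ in Corollary \ref{c:cartan}. The cocycles over $T$ which extend $y'$ are the vertices of the simplicial set of compatible families of sections of the $E^\sigma$. The skeletal filtration of $\Sigma$ presents this simplicial set as an iterated pullback along the Kan fibrations $\Gamma(\Delta^k,E^\tau)\to\Gamma(\partial\Delta^k,E^\tau)$. By \eqref{e:tot} and Corollary \ref{c:cartan}, it is a Kan complex equivalent to the homotopy fiber of
\[
\Tot Y(K^\bl_{s'},T)\to\Tot Y(K^\bl_{s'},\pt)
\]
over $y'$. The deformation $f'$ and the given path define a point of this fiber.
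\end{proof}

\section{Proof of main theorem}\label{s:proof}

\subsection{Proof of Theorem \ref{t:banach}}\label{s:pf-banach}
For $C\subset X_s$, let $\cD(C)$ be the germ stack whose value on $T$ is the fiber of $Y(C,T)\to Y(C,\pt)$ over $f_0$. For fixed $T$, this is an $\ell$-truncated sheaf on $X_s$. We have $\cD(X_s)=M_{f_0}$.

\begin{lemma}\label{l:local}
For $K=K^\sigma$, the restriction $\cD(K_s)\to\cD(\Ko_s)$ factors through a Banach germ stack $A^\sigma$.
\end{lemma}

\begin{proof}
Consider pairs $(P,p)$, where $P$ is a complex space over $X$ and $p$ is a section over a neighborhood of $K_s$ in $X_s$. We regard them as germs along $p(K_s)$. Let $\cA$ be the category of those pairs which have a locally closed embedding over $X$ into some $X\times\C^r$. We construct a functor $\Phi$ from $\cA$ to Banach germs.

Let $\cO_r$ be the ring of holomorphic germs along the Stein compact set $K\times\{s\}\times\{0\}$ in $U\times S\times\C^r$. By Cartan's Theorem B, the coordinates of $p$ extend to a neighborhood of $K$. After a translation we may therefore assume that $p=0$. By Theorem A, $P$ is then cut out by $I$ and finitely many functions $g_i\in\cO_r$.

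Let $b\in\cO_T(B(K))^r$ vanish at $t$, and let $g\in\cO_r$. Substituting $b$ into the Taylor series of $g$ along $\C^r$ gives $g(b)\in\cO_T(B(K))$. By Hadamard's lemma, the class of $g(b)$ modulo $I$ depends only on the class of $b$. Let $\Phi(P)(T)$ be the set of classes modulo $I$ of those $b$ with $g_i(b)\in I$ for all $i$. By Lemma \ref{l:functions}(2), $\Phi(P)$ is a closed subgerm of $S\times Q^r$.

By Theorem B, a morphism $P\to\tilde P$ in $\cA$ is given by a tuple $G$ of elements of $\cO_r$, unique modulo the ideal $(I,g_i)$. It preserves the zero sections. So after subtracting elements of $I$, we may assume that $G(\zeta,s,0)=0$ for $\zeta$ near $K$. If $\tilde g$ is an equation of $\tilde P$, then $\tilde g\circ G$ is defined and lies in $(I,g_i)$, again by Theorem B. Hence $b\mapsto G(b)$ makes $\Phi$ a functor.

In $\cA$, products are formed by juxtaposing coordinates and equations, and equalizers are formed by adding equations. So $\Phi$ preserves finite limits. It sends $X\times\C^N$ to $S\times Q^N$.

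Let $D_P$ be the sheaf on $K_s$ of germs of $X$-morphisms $X_T\to P$ which extend $p$. There are maps
\begin{equation}\label{e:sandwich}
D_P(K_s)\to\Phi(P)(T)\to D_P(\Ko_s),
\end{equation}
natural in $P$ and $T$, whose composite is restriction. The first map takes representatives which vanish at $t$, using Lemma \ref{l:functions}(1). The second is evaluation on $\Ko$.

Now mark each $Y_j$ by the total degeneracy of the first vertex of $y^\sigma$. These pairs lie in $\cA$ for $j\le\ell$ by Lemma \ref{l:hyper}(2), and for $j>\ell$ because they are finite limits of the earlier ones. Let $\lambda$ be a horn map and let $c$ be given by tameness. After a translation, $c$ vanishes on the marked section. The map $(\lambda,c)$ is a local isomorphism, and it is injective on the compact image of $K_s$, so it is an isomorphism in $\cA$. Hence the horn maps of $\Phi(Y_\bl)$ are projections with fiber $(Q^N,0)$.

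By Lemma \ref{l:closure}(3), $A^\sigma=|\Phi(Y_\bl)|$ is Banach. By Corollary \ref{c:cartan}, $|D_{Y_\bl}(K_s)|\simeq\cD(K_s)$. So \eqref{e:sandwich} gives the factorization.
\end{proof}

We claim that, for each $k$, the restriction $\Tot_k\cD(K^\bl_s)\to\Tot_k\cD(\Ko^\bl_s)$ factors through a Banach germ stack $A_k$. Put $A_0=\prod_{\sigma\in\Sigma_0}A^\sigma$, and suppose that $A_{k-1}$ is given. For $\tau\in\Sigma_k$, the set $K^\tau_s$ lies in $\Ko^\sigma_s$ for every proper face $\sigma$. So we can form the composite
\[
A_{k-1}\to\Tot_{k-1}\cD(\Ko^\bl_s)\to\cD(K^\tau_s)^{\partial\Delta^k}\to(A^\tau)^{\partial\Delta^k}.
\]
It defines the middle row of a commutative diagram
\[
\begin{array}{ccccc}
\Tot_{k-1}\cD(K^\bl_s)&\longrightarrow&\prod_\tau\cD(K^\tau_s)^{\partial\Delta^k}&\longleftarrow&\prod_\tau\cD(K^\tau_s)\\
\downarrow&&\downarrow&&\downarrow\\
A_{k-1}&\longrightarrow&\prod_\tau(A^\tau)^{\partial\Delta^k}&\longleftarrow&\prod_\tau A^\tau\\
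\downarrow&&\downarrow&&\downarrow\\
\Tot_{k-1}\cD(\Ko^\bl_s)&\longrightarrow&\prod_\tau\cD(\Ko^\tau_s)^{\partial\Delta^k}&\longleftarrow&\prod_\tau\cD(\Ko^\tau_s)
\end{array}
\]
in which the composite from the top row to the bottom row is restriction. Let $A_k$ be the fiber product of the middle row. It is Banach by Lemma \ref{l:closure}(1), and the claim follows from \eqref{e:tot}.

By Lemma \ref{l:descent}, the composite
\[
M_{f_0}\to\Tot\cD(K^\bl_s)\to A_{\ell+1}\to\Tot\cD(\Ko^\bl_s)\to\Tot\cD(O^\bl\cap X_s)
\]
is an equivalence. So $M_{f_0}$ is a retract of $A_{\ell+1}$, and it is Banach by Lemma \ref{l:closure}(2). \hfill\qed

\subsection{Proof of Theorem \ref{t:complete}}\label{s:pf-complete}
By Lemma \ref{l:hyper}(2), we can embed a neighborhood $Y^\sigma$ of $y^\sigma(K^\sigma_s)$ in $X\times\C^{r_\sigma}$. Extend the coordinates of $y^\sigma$ to a holomorphic map $b_0^\sigma$ on a neighborhood of $K^\sigma$. Put
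\[
E=S\times\prod_\sigma B(K^\sigma)^{r_\sigma},\qquad z_0=(s,(b_0^\sigma))\in E.
\]
Evaluation gives tautological morphisms $b^\sigma\colon X(\Ko^\sigma)\times_SE\to X\times\C^{r_\sigma}$.

Consider the conditions that $b^\tau$ takes values in $Y^\tau$ and that $d_ib^\tau=b^{d_i\tau}$ for all $i$. They hold on the fiber over $z_0$. So near each point of the compact set $\overline{O^\tau}\cap X_s$ in that fiber, they amount to the vanishing of finitely many functions on $X_E$. Cover this compact set by the interiors of finitely many privileged polycylinders in $\Ko^\tau$, near each of which such functions are defined.

Shrink $E$ around $z_0$, and let $Z\subset E$ be the intersection of the subspaces which Corollary \ref{c:vanish} attaches to all these functions. By properness, after shrinking $E$ again, the conditions hold on $O^\tau\times_SZ$ for every $\tau$. By Lemma \ref{l:descent}, the morphisms $b^\sigma$ then define a map $\xi\colon Z\to M$, and $\xi(z_0)\simeq f_0$.

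This construction has the following property.
\begin{itemize}
\item[$(*)$] Let $z\in E$ lie over $s'$. Suppose that its components extend holomorphically beyond the $K^\sigma$, and that the extensions are the coordinates of a cocycle $y'$ over $s'$ with values in the $Y^\sigma$. Let $y''$ be a cocycle over a Banach germ $T$ which extends $y'$. Then there is a compact morphism $u\colon T\to(Z,z)$ such that $u^*b^\sigma=y''^\sigma$ near $O^\sigma\cap X_{s'}$ for all $\sigma$.
\end{itemize}
To prove this, use Lemma \ref{l:functions}(1) to choose representatives in $R_T(K^\sigma)$ of the coordinates of $y''^\sigma$ which extend the components of $z$. They define a morphism $u\colon T\to(E,z)$. It is compact, because $S$ is finite-dimensional and each restriction $H^\infty(\Omega)\to B(K^\sigma)$ is compact by Montel's theorem. Since $y''$ is a cocycle, $u$ factors through $Z$ by Corollary \ref{c:vanish}(2). This proves $(*)$. If $y''$ represents $f'$, then restricting the path to the sets $O^\sigma$ gives $\xi u\simeq f'$.

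Now let $f\in M_{f_0}(W)$. By Lemma \ref{l:lift}, $f$ is represented by a cocycle $y^W$ which extends $y$. By $(*)$, we obtain a compact morphism $j\colon W\to(Z,z_0)$ with $\xi j\simeq f$. This proves (1).

Choose a representative of the germ $W$. The cocycle $y^W$, the path to $f$, and the representatives defining $j$ are finitely many data, defined on neighborhoods of compact sets. So for $w$ near $w_0$, they restrict to a cocycle $y^w$ over the image of $w$ in $S$. This cocycle represents $f(w)$ and has coordinates $j(w)$. The functions $c$ which make $y$ tame are defined on open sets, so $y^w$ is also tame for $w$ near $w_0$.

By Lemma \ref{l:lift}, every deformation of $f(w)$ is represented by a cocycle extending $y^w$, compatibly with the paths. By $(*)$, it is induced from $\xi$ by a morphism to $(Z,j(w))$. This proves (2). \hfill\qed

\subsection{Proof of Theorem \ref{t:main}}
We use induction on $n$, for all proper flat morphisms at once.

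\smallskip
{\bf Step 1: The diagonal.}
Let $T_1$ and $T_2$ be complex spaces over $M$, and put $T=T_1\times_ST_2$. Then $T_1\times_MT_2$ is the Weil restriction along $X_T\to T$ of
\[
Y'=X_T\times_{Y\times_XY}Y.
\]
If $n>0$, then $Y'$ is an analytic $(n-1)$-stack. By induction, so is $T_1\times_MT_2$.

If $n=0$, then $Y'$ is a closed subspace of an open set $V\subset X_T$. By properness, the fibers contained in $V$ are those over an open subset of $T$. Cover such a fiber by the interiors of finitely many privileged polycylinders, and apply Corollary \ref{c:vanish} to the equations of $Y'$. This shows that $T_1\times_MT_2$ is a locally closed subspace of $T$.

\smallskip
{\bf Step 2: A family which is complete near its base point.}
Let $f_0$ be a point of $M$. By Theorems \ref{t:banach}, \ref{t:complete} and \ref{t:min}, $M_{f_0}$ has a finite-dimensional minimal chart. Represent it by a map $q\colon W\to M$ from a complex space, with base point $w_0$.

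Theorem \ref{t:complete} gives $j\colon(W,w_0)\to(Z,z_0)$ with $\xi j\simeq q$. Since $q$ is a chart, there is a morphism $\rho\colon(Z,z_0)\to(W,w_0)$ with $q\rho\simeq\xi$ on a neighborhood of $z_0$. For $w$ near $w_0$, the map $\xi$ is complete at $j(w)$, so $q$ is complete at $\rho j(w)$. By the rigidity of minimal charts, $\rho j$ is an automorphism of $(W,w_0)$. Hence $q$ is complete at every point near $w_0$.

\smallskip
{\bf Step 3: Openness of versality.}
By Step 1, there is an atlas $R\to W\times_MW$. Near $w_0$, the diagonal $\delta\colon W\to W\times_MW$ lifts to a map $e\colon W\to R$. Since $q$ is smooth at $w_0$, the first projection $R\to W$ is smooth at $e(w_0)$. It is a morphism of complex spaces, so it is smooth at $e(w)$ for $w$ near $w_0$. As $R$ is an atlas, it follows that $\pr_1\colon W\times_MW\to W$ is smooth at $\delta(w)$.

Fix such a point $w$ at which $q$ is also complete. Let $T'\subset T$ be a closed subgerm of a germ of a complex space. Suppose that we are given $f\in M_{q(w)}(T)$, a morphism $u'\colon T'\to(W,w)$, and an equivalence $f|_{T'}\simeq qu'$. By completeness, $f\simeq qv$ for some $v\colon T\to(W,w)$. Then $(v|_{T'},u')$ is a deformation of $\delta(w)$ over $T'$. Since $\pr_1$ is smooth at $\delta(w)$, it extends to a deformation $(v,u)$ over $T$. The morphism $u$ solves the lifting problem. So $q$ is smooth after shrinking $W$.

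Take the disjoint union of these spaces $W$ over all equivalence classes of points $f_0$. It is smooth over $M$, and it is an epimorphism by completeness. This proves the theorem for $n>0$, and proves its last assertion for all $n$.

\smallskip
{\bf Step 4: The case $n=0$.}
Here $W\times_MW$ is a locally closed subspace of $W\times W$, and $\pr_1$ is smooth. By minimality, $\pr_1$ is injective on the tangent space at $(w_0,w_0)$, so it is a local isomorphism there. Hence $W\times_MW$ is the diagonal after shrinking $W$, and $q$ is a smooth monomorphism. By Step 1, its base changes to complex spaces are smooth monomorphisms of complex spaces, and thus open immersions. So $M$ has an open cover by complex spaces, and is itself a complex space. \hfill\qed

\section{Perfect complexes and higher bundles}\label{s:ex}

\begin{proof}[Proof of Corollary \ref{c:perf}]
Let $\Perf^{[a,b]}$ be the stack of perfect complexes of Tor-amplitude in $[a,b]$ on complex spaces. Its algebraic counterpart is a higher Artin stack locally of finite type \cite{TVa}, and $\Perf^{[a,b]}$ is the analytification of that stack \cite{HP}. So it is an analytic $n$-stack for some $n$ \cite{PY1}. By Theorem \ref{t:main}, $\pi_*(X\times\Perf^{[a,b]})$ is an analytic $n$-stack.

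Tor-amplitude is locally bounded, and having Tor-amplitude in $[a,b]$ is an open condition. Since $\pi$ is proper, these stacks are open in $\pi_*(X\times\Perf)$ and exhaust it. When $S$ is a point, the tangent space of a minimal chart at $\mathcal E$ is the set of first-order deformations of $\mathcal E$, which is $\Ext^1(\mathcal E,\mathcal E)$.
\end{proof}

\begin{example}[Higher principal bundles]
Let $G$ be a finite-dimensional complex Lie $n$-group, i.e.\ a reduced simplicial complex manifold of height $n$ whose horn maps are surjective submersions. Its realization $BG$ is an analytic stack \cite{Pr}. So the holomorphic principal $G$-bundles on any compact complex space $X$ form an analytic stack $\Map(X,BG)$. For $BG=B^n\C$, a minimal chart has tangent space $H^n(X,\cO_X)$. Thus Theorem \ref{t:main} contains the Cartan--Serre finiteness theorem for $\cO_X$. \hfill$\blacklozenge$
\end{example}

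\begin{example}[Non-affine stabilizers]
There are a proper flat algebraic family $X\to S$ and an abelian variety $A$ for which the algebraic mapping stack $\Map_S(X,S\times BA)$ is not an Artin stack \cite{SP}. By Theorem \ref{t:main}, the analytic mapping stack into $BA$ is an analytic $1$-stack, for every complex torus $A$ and every proper flat analytic family. So the algebraic analogue of Theorem \ref{t:main} is false, already for $n=1$. \hfill$\blacklozenge$
\end{example}

\appendix

\section{Simplicial presentations of analytic stacks}\label{a:pres}

\begin{proof}[Proof of Lemma \ref{l:pres}]
We follow Pridham \cite{Pr}. Call a simplicial stack $P$ over $Y$ a {\em resolution} if its matching maps
\[
P_m\to\Hom(\partial\Delta^m,P)\times_{Y^{\partial\Delta^m}}Y
\]
are smooth epimorphisms for all $m$, and equivalences for $m>n$. A resolution is a hypercover, so its realization is $Y$. A horn map in degree $m$ is the matching map in degree $m$, followed by a base change of the matching map in degree $m-1$. So it is a smooth epimorphism, and it is an equivalence for $m>n+1$. It therefore suffices to find a resolution by complex spaces.

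The constant object $Y$ is a resolution by analytic $n$-stacks. Suppose that $P$ is a resolution by analytic $p$-stacks, with $p>0$. Let $k\le n$, and let $V\to P_k$ be an atlas. Evaluation at $[k]$ has a right adjoint $\mathsf R_k$, given by $(\mathsf R_kV)_m=V^{\Hom([k],[m])}$. Put
\[
\tilde P=P\times_{\mathsf R_kP_k}\mathsf R_kV.
\]
The $m$th matching map of $\tilde P\to P$ is a base change of a product of copies of $V\to P_k$, indexed by the surjections $[k]\to[m]$. So $\tilde P$ is a resolution.

Each map $\tilde P_m\to P_m$ is a base change of a power of $V\to P_k$, so it has level $p-1$. The same holds for the projection $\tilde P_k\to V$ onto the factor indexed by the identity of $[k]$. Thus $\tilde P_k$ is an analytic $(p-1)$-stack, and every term which was already an analytic $(p-1)$-stack remains one.

After doing this for $k=0,\dots,n$, the terms in degrees at most $n$ are analytic $(p-1)$-stacks. For $m>n$ the iterated diagonal $Y\to Y^{\partial\Delta^m}$ has level $0$, so the remaining terms are analytic $(p-1)$-stacks by induction on $m$. Repeating the construction $n$ times gives a resolution by complex spaces.
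\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} M.~Barratt, V.~Gugenheim and J.~Moore, \emph{On semisimplicial fibre-bundles}, Amer. J. Math. \textbf{81} (1959).

\bibitem{BG} K.~Behrend and E.~Getzler, \emph{Geometric higher groupoids and categories}, arXiv:1508.02069.

\bibitem{Don} I.~F.~Donin, \emph{Construction of a versal family of deformations for holomorphic bundles over a compact complex space}, Math. USSR-Sb. \textbf{23} (1974).

\bibitem{D1} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem{D2} A.~Douady, \emph{Le probl\`eme des modules locaux pour les espaces $\C$-analytiques compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem{Fl} H.~Flenner, \emph{Ein Kriterium f\"ur die Offenheit der Versalit\"at}, Math. Z. \textbf{178} (1981).

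\bibitem{FK} O.~Forster and K.~Knorr, \emph{\"Uber die Deformationen von Vektorraumb\"undeln auf kompakten komplexen R\"aumen}, Math. Ann. \textbf{209} (1974).

\bibitem{Fo} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Ge} E.~Getzler, \emph{Higher analytic stacks, twisted complexes of holomorphic vector bundles, and the definition of the determinant}, lecture slides on a joint project with K.~Behrend, conference in honor of J.-M.~Bismut.

\bibitem{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, arXiv:1402.3204.

\bibitem{HP} J.~Holstein and M.~Porta, \emph{Analytification of mapping stacks}, arXiv:1812.09300.

\bibitem{L} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009; revised version, 2017.

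\bibitem{PY1} M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA theorems}, Adv. Math. \textbf{302} (2016); arXiv:1412.5166.

\bibitem{PY2} M.~Porta and T.~Y.~Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1704.01683.

\bibitem{Po} G.~Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{23} (1969).

\bibitem{Pr} J.~P.~Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. \textbf{238} (2013).

\bibitem{RW} C.~L.~Rogers and J.~Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv preprint, September 2024.

\bibitem{Sa} R.~Savage, \emph{A representability theorem for stacks in derived geometry contexts}, arXiv:2405.08361.

\bibitem{ST} Y.-T.~Siu and G.~Trautmann, \emph{Deformations of coherent analytic sheaves with compact supports}, Mem. Amer. Math. Soc. \textbf{29} (1981), no.~238.

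\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Examples'', section ``A non-algebraic Hom-stack''.

\bibitem{TVa} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007).

\bibitem{TVe} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\bibitem{Wa} Q.~Wang, \emph{The relative GAGA theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

\bibitem{We} Z.~Wei, \emph{Deformations of cohesive modules on compact complex manifolds}, arXiv:2308.01266.

\end{thebibliography}

\end{document}
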